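\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\n}{\mathbf n}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\bf Hausdorff measure and uniqueness sets for multiple Walsh series converging over cubes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Let a set have $\sigma$-finite $(d-1)$-dimensional Hausdorff measure and meet every axis-parallel line in a null set. We prove that its union with any countable family of dyadic hyperplanes is a uniqueness set ($U$-set) for $d$-dimensional Walsh series converging over cubes. The size condition is sharp in the scale of Hausdorff gauges. The condition on lines can be omitted for $d=2$ and cannot be omitted for $d\ge3$. Every set of $\sigma$-finite length is a $U$-set, and for $d=2,3$ this is best possible. We also show that a closed subgroup of measure zero, and a union of two closed $U$-sets, can fail to be $U$-sets.

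Bibliography: 13 titles.

Keywords: Walsh system, uniqueness sets, convergence over cubes, Hausdorff measure, dyadic hyperplanes, Dirichlet sets

\section{Introduction}

A set $E$ is a $U$-set for an orthogonal system if only the zero series converges to zero everywhere outside $E$. Otherwise it is an $M$-set. We consider the Walsh system on the power $\G^d$, $d\ge2$, of the dyadic group. Unless stated otherwise, convergence is over cubes.

For convergence over rectangles, wide classes of $U$-sets were found by S.F.~Lukomskii \cite{L89}. For cubes, M.G.~Plotnikov proved that finite sets are $U$-sets \cite{P07}, and later that countable sets are, together with theorems of de la Vall\'ee Poussin type \cite{P10}. He also treated finite unions of hyperplanes parallel to the coordinate ones under the stronger assumption of $\lambda$-convergence, $\lambda>1$ \cite{P17}. Lukomskii \cite{L21} showed that an axis-parallel line is a $U$-set for cubes. The closest results to ours are due to A.D.~Kazakova \cite{K}. Her \emph{dyadic planes} are the planes parallel to the coordinate ones and the planes on which several coordinates coincide up to digit shifts and translations.

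\medskip
Theorem A (Theorems 5--8, \cite{K}) Every finite union of pairwise disjoint dyadic planes is a $U$-set.

\medskip
Theorem B (Theorems 3 and 4, \cite{K}) The following sets of Dirichlet type are $U$-sets:

(i) $\{\x\colon \prod_{j\in J}W_{2^{k_i}}(x^j)=1 \text{ for all } i\}$, where $J\ne\emptyset$ and $k_i\to\infty$;

(ii) $\{\x\colon \prod_{j=1}^dW_{N_i}(x^j)=1\text{ for all } i\}$, where the $N_i$ have boundedly many nonzero binary digits and the position of the lowest one tends to infinity.

\medskip
It is left open in \cite{K} whether disjointness is needed in Theorem A, even for the ``cross'' formed by a horizontal and a vertical line in $\G^2$. More generally, that paper asks whether simple sets, such as planes and sets of Dirichlet type, are always $U$-sets.

Our main result, Theorem \ref{main}, gives a metric condition for uniqueness. \emph{If $E_0$ has $\sigma$-finite measure $\HH^{d-1}$ and meets each axis-parallel line in a null set, and $H$ is any countable union of dyadic hyperplanes, then $E_0\cup H$ is a $U$-set.} Moreover, a series converging outside $E_0\cup H$ to a finite integrable function is the Fourier series of that function. The hyperplanes may have arbitrary coefficients in the ring $\G=\mathbb F_2[[t]]$ and may intersect in any way. Thus the theorem contains Theorem A and settles the question about the cross. No arithmetic structure is required of $E_0$. For example, countable unions of spheres in the unit cube, and of rectifiable curves in the unit square, are $U$-sets. Hausdorff measure conditions were obtained earlier by Plotnikov \cite{PH} for series whose partial sums obey a prescribed power bound. We assume no growth condition.

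Theorem \ref{gauge} shows that the hypotheses are sharp. The gauge $r^{d-1}$ cannot be replaced by any $h$ with $\liminf_{r\to0}h(r)/r^{d-1}=0$. The statement that \emph{all} sets of $\sigma$-finite measure $\HH^{d-1}$ are $U$-sets is true for $d=2$ and false for every $d\ge3$. For $d=2,3$ we obtain an exact criterion: all $\HH^h$-null sets are $U$-sets if and only if $\liminf_{r\to0}h(r)/r>0$. For $d\ge4$ we only obtain bounds for the least dimension of an $M$-set (Remark \ref{open}).

For Dirichlet sets, part (ii) of Theorem B holds for every increasing sequence $(N_i)$ (Theorem \ref{diag}). In contrast, the powers of two in part (i) cannot be replaced by an arbitrary increasing sequence (Theorem \ref{subgroup}). A union of two sets of type (i) can also be an $M$-set (Remark \ref{union}).

Definitions and auxiliary lemmas are collected in \S\,\ref{prelim}. The uniqueness theorems are proved in Sections \ref{planes}--\ref{usets}, and the examples are given in Section \ref{examples}.

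Several ideas come from earlier work. Averaging increments of cubic sums over finitely many translates is a device of \cite{P10} and \cite{K}. Lemma \ref{cover} is a dyadic form of the covering argument of A.S.~Besicovitch \cite{B}; compare \cite{PH}. G.~Kozma and A.~Olevski\u{\i} \cite{KO} combine Baire's theorem on the support with positivity of a Fourier projection, as we do through Lemma \ref{maxpr}. The examples develop one-dimensional results of V.A.~Skvortsov \cite{S75,S77}. For earlier multidimensional $M$-sets, including N.N.~Kholshchevnikova's use of products of null-series, see \cite{KP}.

\section{Notation, definitions, and auxiliary facts}\label{prelim}

\subsection{Notation}

We put $1:d=\{1,\dots,d\}$. For $J\subset 1:d$, its complement is $\overline J$, and $\x^J\in\G^J$ consists of the coordinates of $\x=(x^1,\dots,x^d)$ with indices in $J$. The point $[\x,\y]_J$ has coordinates $y^j$ for $j\in J$ and $x^j$ for $j\notin J$. The indicator of a set $U$ is $\chi_U$. A \emph{portion} of a closed set is its nonempty intersection with a dyadic cube.

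\subsection{Main definitions}

\subsubsection{}
We identify $\G$ with the ring of formal series $x=\sum_{k\ge0}x_kt^k$ over $\mathbb F_2$, with addition $\oplus$. For $x\neq0$, let $v(x)$ be the position of its first nonzero digit. Put
\[
z(\x):=x^1\oplus\dots\oplus x^d .
\]
A \emph{dyadic cube} $\Delta$ of rank $k$ is a coset of $t^k\G^d$, and its side is $\ell(\Delta)=2^{-k}$. The cube of rank $k$ containing $\x$ is $\Delta^{(k)}(\x)$. Normalized Haar measure in any dimension is denoted by $\mu$.

A \emph{gauge} is a positive nondecreasing function $h$ on $(0,1]$. The Hausdorff measure $\HH^h(E)$ is the limit, as $\delta\to0$, of the infimum of $\sum h(\ell(\Delta_i))$ over covers of $E$ by dyadic cubes of side at most $\delta$. It is a Borel regular outer measure. For $h(r)=r^s$ we write $\HH^s$.

\subsubsection{}
The Walsh functions are $W_n(x)=(-1)^{\sum n_kx_k}$, where $n=\sum n_k2^k$ is the binary expansion, and $W_\n(\x)=\prod_jW_{n^j}(x^j)$; see \cite{SWS}. A \emph{quasimeasure} is a finitely additive complex function $\tau$ on the clopen sets. Locally constant functions can be integrated against $\tau$, and $\tau$ can be multiplied by them. Its projection to $\G^L$ is $\pi_L\tau(U)=\tau(U\times\G^{\overline L})$; for $L=\emptyset$ this is the number $\tau(\G^d)$. The support $\supp\tau$ is the complement of the union of the cubes $\Delta$ with $\chi_\Delta\tau=0$. By compactness, $\varphi\tau=0$ whenever a locally constant function $\varphi$ vanishes on $\supp\tau$.

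Every Walsh series $\sum c_\n W_\n$ is the series of a unique quasimeasure, in the sense that $c_\n=\widehat\tau(\n):=\int W_\n\,d\tau$. Its cubic sums are
\[
S_N\tau(\x)=\sum_{\max_j n^j<N}c_\n W_\n(\x)=\int\prod_{j}D_N(x^j\oplus u^j)\,d\tau(\mathbf u),\qquad D_N=\sum_{n<N}W_n .
\]
Convergence over cubes means convergence of $S_N\tau(\x)$ as $N\to\infty$. Since $D_{2^k}=2^k\chi_{t^k\G}$, we have
\begin{equation}\label{dens}
S_{2^k}\tau(\x)=2^{kd}\,\tau(\Delta^{(k)}(\x)).
\end{equation}

\subsubsection{}
The kernel $D_{2^sN}=D_{2^s}\sum_{n<N}W_{2^sn}$ vanishes outside $t^s\G$, and $D_{2^sN}(t^su)=2^sD_N(u)$. Write a cube of rank $s$ as $\Delta=\mathbf a\oplus t^s\G^d$, where the coordinates of $\mathbf a$ have degree less than $s$. Put $\tau_\Delta(U):=2^{sd}\tau(\mathbf a\oplus t^sU)$. Then
\begin{equation}\label{local}
S_N\tau_\Delta(\x)=S_{2^sN}\tau(\mathbf a\oplus t^s\x).
\end{equation}
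In particular, if $\nu$ is a quasimeasure on $\G$ and $\Delta^{(s)}(x)\cap\supp\nu=\emptyset$, then
\begin{equation}\label{tail}
S_N\nu(x)=\sum_{M\le n<N}\widehat\nu(n)W_n(x),\qquad M=2^s\lfloor N/2^s\rfloor .
\end{equation}

For a fixed integer $b\ge1$ we put
\[
N_l:=2^{l+b}-2^l,\qquad P_l\lambda:=\sum_{2^l\le n^j<2^{l+b}\text{ for all }j}\widehat\lambda(\n)W_\n ,
\]
where $\lambda$ is a quasimeasure on any power of $\G$. In dimension zero $P_l$ is the identity. Digitwise addition of $N_l$ maps $[0,N_l)$ onto $[2^l,2^{l+b})$, so the kernel of $P_l$ in each variable is
\begin{equation}\label{kernel}
D_{2^{l+b}}-D_{2^l}=W_{N_l}D_{N_l}.
\end{equation}

\subsection{Auxiliary statements}

The first lemma records two standard properties of Hausdorff measures.

\begin{lemma}\label{haus}
Let $\emptyset\ne J\subsetneq1:d$ and $s=d-1-|J|$.

\emph{(a)} If $E\subset\G^d$ has $\sigma$-finite measure $\HH^{d-1}$, then for almost every $\y^J$ the section $\{\x^{\overline J}\colon[\x,\y]_J\in E\}$ has $\sigma$-finite measure $\HH^s$.

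\emph{(b)} Let $Z\subset\G^{\overline J}$ be a Borel set of $\sigma$-finite measure $\HH^s$. If a Borel set $Y\subset Z\times\G^J$ has a $\mu$-null fibre over each point of $Z$, then $\HH^{d-1}(Y)=0$.
\end{lemma}

\begin{proof}
We may assume that $\HH^{d-1}(E)$ and $\HH^s(Z)$ are finite.

(a) Given a cover of $E$ by cubes $\Delta_i$, sum $\ell(\Delta_i)^s$ over the cubes whose projection contains $\y^J$. The integral of this sum in $\y^J$ is $\sum\ell(\Delta_i)^{d-1}$. Apply Fatou's lemma to a sequence of nearly optimal covers whose mesh tends to zero.

(b) Let $\Delta'\times\Delta''\subset\G^{\overline J}\times\G^J$ be a cube. The product of $\Delta''$ with a cube of small side $\ell$ splits into $\mu(\Delta'')\ell^{-|J|}$ cubes of side $\ell$. Hence
\[
\HH^{d-1}\bigl(O\cap(Z\times\G^J)\bigr)\le(\HH^s|_Z\times\mu)(O)
\]
for every cube $O$, and therefore for every open set $O$. The finite measure on the right is outer regular, and it vanishes on $Y$ by Fubini's theorem.
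\end{proof}

\begin{lemma}\label{cover}
Let $\tau$ be a quasimeasure, $f$ a finite integrable function, and $\Delta_0$ a cube. Let $X\subset\Delta_0$ be a Borel set of $\sigma$-finite measure $\HH^{d-1}$. Suppose that

\emph{(i)} for each $\x\in\Delta_0\setminus X$, either $S_{2^k}\tau(\x)\to f(\x)$ or $\x\notin\supp(\tau-f\mu)$;

\emph{(ii)} $|S_{2^k}\tau|\le C2^k$ on $X$ for all $k$, and $2^{-k}S_{2^k}\tau\to0$ at $\HH^{d-1}$-almost every point of $X$.

Then $\chi_{\Delta_0}(\tau-f\mu)=0$.
\end{lemma}

\begin{proof}
The hypotheses pass to subcubes, to real and imaginary parts, and to $(-\tau,-f)$. It therefore suffices to prove $\tau(\Delta_0)\le\int_{\Delta_0}f\,d\mu$ in the real case.

Fix $\varepsilon>0$. The Vitali--Carath\'eodory theorem gives an integrable lower semicontinuous function $g>f$ with $\int(g-f)\,d\mu<\varepsilon$. By (i) and \eqref{dens}, each point of $\Delta_0\setminus X$ lies in a cube $\Delta\subset\Delta_0$ such that
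\begin{equation}\label{first}
\tau(\Delta)\le\int_\Delta g\,d\mu .
\end{equation}

Since $\mu(X)=0$, there is an open set $O$ with $X\subset O\subset\Delta_0$ and $\int_O|g|\,d\mu<\varepsilon$. Partition $X$ into Borel sets $X_0,X_1,\dots$ of finite measure $\HH^{d-1}$, so that $\HH^{d-1}(X_0)=0$ and $2^{-k}S_{2^k}\tau\to0$ on $X\setminus X_0$. Put $\varepsilon_0=C$, and choose $\varepsilon_i>0$ for $i\ge1$ so that $\sum\varepsilon_i\HH^{d-1}(X_i)<\varepsilon$.

Partition $X_i$ into Borel sets $X_{i,n}$ according to the least $n$ such that $\Delta^{(k)}(\x)\subset O$ and $|S_{2^k}\tau(\x)|\le\varepsilon_i2^k$ for all $k\ge n$. A cube of rank at least $n$ that meets $X_{i,n}$ lies in $O$ and satisfies $|\tau(\Delta)|\le\varepsilon_i\ell(\Delta)^{d-1}$. Taking nearly optimal covers of all the $X_{i,n}$, we cover $X$ by cubes $\Delta\subset O$ with $\sum|\tau(\Delta)|<2\varepsilon$.

These cubes and the cubes \eqref{first} cover the compact set $\Delta_0$. The maximal cubes of a finite subcover form a partition of $\Delta_0$. Hence
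\[
\tau(\Delta_0)\le\int_{\Delta_0}g\,d\mu+\int_O|g|\,d\mu+2\varepsilon\le\int_{\Delta_0}f\,d\mu+4\varepsilon. \qedhere
\]
\end{proof}

\begin{lemma}\label{maxpr}
There is $C=C(b,m)$ such that, for every quasimeasure $\lambda$ on $\G^m$ and every cube $\Delta$ of rank $l$,
\[
\max_\Delta|P_l\lambda|\le C\max_{\Delta\cap\supp\lambda}|P_l\lambda| .
\]
The maximum over the empty set is taken to be zero.
\end{lemma}

\begin{proof}
Let $u$ be the vector of densities of $\lambda$ on the $2^{bm}$ subcubes of $\Delta$ of rank $l+b$. By \eqref{kernel}, the values of $P_l\lambda$ on these subcubes form the vector $Pu$, where $P$ is an orthogonal projection independent of $l$ and $\Delta$. Let $T$ be the set of subcubes meeting $\supp\lambda$. Then $u$ lies in the space $\mathbb C^T$ of vectors supported in $T$.

If $w\in\mathbb C^T$ and $Pw$ vanishes on $T$, then $\|Pw\|^2=\langle Pw,w\rangle=0$. So the maximum modulus over $T$ is a norm on $P(\mathbb C^T)$, and it is equivalent to the maximum modulus over all subcubes. There are only finitely many possible sets $T$.
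\end{proof}

The last lemma is needed only for Theorem \ref{subgroup}. It is a Walsh counterpart of a lemma in \cite{KO}; see also \cite{S75}.

\begin{lemma}\label{poly}
For each $\varepsilon>0$ there are a Walsh polynomial $p$ on $\G$ and $n\ge1$ such that $\widehat p(0)=1$, $\widehat p(n)=0$, and $|S_np|\le\varepsilon$ wherever $p\ne0$.
\end{lemma}

\begin{proof}
Let $q=2^a\ge2$ and $K=2aq$. Divide the positions $0,\dots,K-1$ into consecutive blocks of length $a$, numbered $1,\dots,2q$. Let $n$ have binary digit $1$ exactly in the even blocks and in position $K$. Let $T(x)$ be the number of the first block in which all digits of $x$ vanish, with $T(x)=\infty$ if there is none. The function
\[
\xi_i=\chi_{\{T\ge i\}}-q\chi_{\{T=i\}}
\]
is a combination of Walsh functions whose indices have their leading digit in block $i$. Put $w_0=0$, $w_i=q-1$ for odd $i$, and $w_i=-q$ for even $i>0$. Let $Y=\{T=2,4,\dots,2q\}$ and
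\[
u=\sum_{i=1}^q(-1)^i\xi_{2i},\qquad f=u+W_n|u|\chi_Y,\qquad g=-2\sum_{i=1}^q(w_i-w_{i-1})\xi_{2i-1}.
\]
Outside $Y$ we have $f=u\in\{0,-1\}$. On $\{T=2i\}$ we have $u=w_i$, $g=-2w_i$ and $f\in\{0,2w_i\}$. Thus $|f|\le1$ wherever $p_0:=W_n(f+g)$ is nonzero.

The leading digit of each index in the spectrum of $f$ is in a position where $n$ has a $1$. For $g$ it is in a position where $n$ has a $0$. So the spectrum of $W_nf$ lies below $n$, and that of $W_ng$ lies above $n$. Hence $S_np_0=W_nf$ and $\widehat p_0(n)=0$. Finally, $u$ and $g$ do not depend on $x_K$, so
\[
\widehat p_0(0)=\int_Y|u|\,d\mu\ge(q-1)\sum_{i=1}^q\frac1q\Bigl(1-\frac1q\Bigr)^{2i-1}\ge\frac{q-1}{16}.
\]
Take $p=p_0/\widehat p_0(0)$ with $q$ large.
\end{proof}

\section{Main results}

\subsection{Dyadic hyperplanes}\label{planes}

An \emph{affine function} on $\G^L$ is a function $\beta\oplus\bigoplus_{j\in L}\alpha_jx^j$ with $\alpha_j,\beta\in\G$. A \emph{dyadic hyperplane} is a nonempty zero set of an affine function whose coefficients $\alpha_j$ are not all zero. Each dyadic plane of \cite{K} lies in a finite union of hyperplanes of the forms $x^i=\beta$ and $x^i\oplus t^qx^j=\beta$.

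In the equation of a hyperplane, choose a nonzero $\alpha_j$ with $v(\alpha_j)$ least. It divides all the other $\alpha_i$, and hence also $\beta$. So the hyperplane is a graph $x^j=\psi(\x^{L\setminus\{j\}})$ with $\psi$ affine. Above each cube of rank $k$ in $\G^{L\setminus\{j\}}$, exactly one cube of rank $k$ meets this graph. In particular, a hyperplane in $\G^d$ is a closed null set with $\HH^{d-1}\le1$. If some of the variables are fixed, the resulting section is empty, a hyperplane, or the whole space.

\subsection{Increments of cubic sums and the quasimeasure}\label{incr}

For the series of a quasimeasure $\tau$ put
\[
A_N(\x):=W_N(z(\x))\bigl(S_{N+1}\tau(\x)-S_N\tau(\x)\bigr),\qquad N\ge0 .
\]
Group the indices with $\max_jn^j=N$ according to the set $L=\{j\colon n^j<N\}$. This gives
\begin{equation}\label{faces}
\begin{gathered}
A_N(\x)=\sum_{L\subsetneq1:d}A_{N,L}(\x^L),\\
A_{N,L}(\x^L)=\int W_N(z(\mathbf u))\prod_{j\in L}(W_ND_N)(x^j\oplus u^j)\,d\tau(\mathbf u).
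\end{gathered}
\end{equation}
Each summand is independent of at least one variable, so the mixed difference of $A_N$ in all $d$ variables vanishes. That is, for all $\x$ and $\y$,
\begin{equation}\label{box}
A_N(\x)=\sum_{J\ne\emptyset}(-1)^{|J|+1}A_N([\x,\y]_J).
\end{equation}

Call a point $\x$ \emph{regular} for a Borel set $E$ if, for almost every $\y$, none of the points $[\x,\y]_J$ with $J\ne\emptyset$ lies in $E$. A regular point may itself belong to $E$.

\begin{theorem}\label{regular}
Let $E$ be a Borel set of $\sigma$-finite measure $\HH^{d-1}$. Suppose that $S_N\tau\to f$ outside $E$, where $f$ is finite and integrable. Then $A_N\to0$ at every regular point, and the regular points of $F=\supp(\tau-f\mu)$ form a set of the first category in $F$.
\end{theorem}

\begin{proof}
We have $A_N\to0$ outside $E$, so the first assertion follows from \eqref{box}. Put
\[
M(\x,\y)=\sup_N\max_{J\ne\emptyset}|A_N([\x,\y]_J)|,\qquad
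K_n=\bigl\{\x\colon\mu\{\y\colon M(\x,\y)>n\}\le\tfrac12\bigr\}.
\]
The set $\{M>n\}$ is open, so $K_n$ is closed by Fatou's lemma. Every regular point lies in some $K_n$. It remains to show that no $K_n$ contains a portion of $F$.

Suppose that $\emptyset\ne F\cap\Delta_0\subset K_n$, and let $X=E\cap F\cap\Delta_0$. We verify the hypotheses of Lemma \ref{cover}. Condition (i) is clear. By \eqref{box}, for every $\y$,
\begin{equation}\label{mean}
\begin{gathered}
2^{-k}S_{2^k}\tau(\x)=\sum_{J\ne\emptyset}(-1)^{|J|+1}T_{k,J}(\x,\y),\\
T_{k,J}(\x,\y):=2^{-k}\sum_{N<2^k}W_N(z(\x))A_N([\x,\y]_J).
\end{gathered}
\end{equation}
For $\x\in X$, choosing $\y$ with $M(\x,\y)\le n$ gives $|S_{2^k}\tau(\x)|\le2^dn2^k$.

Let $\Omega_J$ be the Borel set of pairs $(\x,\y)$ for which the sequence $A_N([\x,\y]_J)$ is bounded but $T_{k,J}(\x,\y)\not\to0$. For such a pair, $[\x,\y]_J\in E$. We claim that for almost every $\y$ the section $\Omega_J^\y=\{\x\colon(\x,\y)\in\Omega_J\}$ is $\HH^{d-1}$-null.

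If $J=1:d$, this section is empty for $\y\notin E$. Otherwise Lemma \ref{haus}(a) shows that, for almost every $\y$, it lies in $Z\times\G^J$, where $Z$ is a Borel set of $\sigma$-finite measure $\HH^{d-1-|J|}$. Fix $\x^{\overline J}\in Z$. The numbers $A_N([\x,\y]_J)$ do not depend on $\x^J$, while the functions $W_N(z(\x))$ are orthonormal in $\x^J$. If these numbers are bounded, then
\[
\int|T_{k,J}(\x,\y)|^2\,d\mu(\x^J)=O(2^{-k}),
\]
and so $T_{k,J}\to0$ for almost every $\x^J$. Thus all fibres of $\Omega_J^\y$ over $Z$ are null, and Lemma \ref{haus}(b) proves the claim.

Apply Fubini's theorem to the $\sigma$-finite measure $\HH^{d-1}|_X\times\mu$. For $\HH^{d-1}$-almost every $\x\in X$, almost every $\y$ satisfies $(\x,\y)\notin\bigcup_J\Omega_J$. Since $\x\in K_n$, one such $\y$ also satisfies $M(\x,\y)\le n$. For this $\y$ all terms on the right of \eqref{mean} tend to zero. This proves condition (ii). Lemma \ref{cover} now gives $F\cap\Delta_0=\emptyset$, a contradiction.
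\end{proof}

Theorem \ref{regular} says nothing about the points of an axis-parallel line contained in $E$. To handle such points on hyperplanes we use the following relative of Theorems 1 and 2 of \cite{K}.

\begin{theorem}\label{cont}
Suppose that $A_N\to0$ outside a countable union of dyadic hyperplanes $H_i$. Let $b\ge1$, let $L\subsetneq1:d$, and let $U\subset\G^d$ be clopen. Then
\begin{equation}\label{limit}
P_l\,\pi_L\bigl(W_{N_l}(z)\chi_U\tau\bigr)\to0,\qquad l\to\infty,
\end{equation}
outside a countable union of dyadic hyperplanes of $\G^L$. For $L=\emptyset$ this is a sequence of numbers tending to zero.
\end{theorem}

\begin{proof}
First let $U=\G^d$. By \eqref{kernel} and \eqref{faces}, the function in \eqref{limit} is $A_{N_l,L}$. We show by induction on $|L|$ that it tends to zero at every $\x^L$ lying outside those $H_i$ whose equations involve only variables from $L$.

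For such $\x^L$, we have $A_{N_l}(\x^L,\y)\to0$ for almost every $\y\in\G^{\overline L}$. Let $V_l$ be the additive group generated by $t^l,\dots,t^{l+b-1}$, and average this function over the translations of $\y$ by $V_l^{\overline L}$. The number of translates does not depend on $l$, so the averages tend to zero in measure. Each $W_n$ with $2^l\le n<2^{l+b}$ has mean zero on the cosets of $V_l$. The average therefore equals
\[
\sum_{L'\subset L}A_{N_l,L'}(\x^{L'}).
\]
This does not depend on $\y$, so it tends to zero. The terms with $L'\ne L$ tend to zero by induction, and the assertion follows.

Next let $U=\Delta=\mathbf a\oplus t^s\G^d$. By \eqref{local}, an increment of the cubic sums of $\tau_\Delta$ is a sum of $2^s$ consecutive increments for $\tau$. Hence $\tau_\Delta$ satisfies the hypothesis of the theorem. By \eqref{kernel}, the function in \eqref{limit} with index $l+s$ vanishes outside the projection of $\Delta$. At the point $\mathbf a^L\oplus t^s\x^L$ it equals
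\[
2^{s(|L|-d)}P_l\,\pi_L\bigl(W_{N_l}(z)\tau_\Delta\bigr)(\x^L).
\]
The first case applies, because the map $\x^L\mapsto\mathbf a^L\oplus t^s\x^L$ takes each hyperplane into a hyperplane. Finally, any clopen $U$ is a finite disjoint union of cubes.
\end{proof}

\subsection{On $U$-sets and recovery of the coefficients}\label{usets}

\begin{theorem}\label{main}
Let $E_0\subset\G^d$ have $\sigma$-finite measure $\HH^{d-1}$ and meet every axis-parallel line in a set of one-dimensional measure zero. Let $H$ be a union of at most countably many dyadic hyperplanes. If a Walsh series converges over cubes to a finite integrable function $f$ everywhere outside $E_0\cup H$, then it is the Fourier--Walsh series of $f$. In particular, $E_0\cup H$ is a $U$-set.
\end{theorem}

\begin{proof}
Let $\tau$ be the quasimeasure of the series. Let $E\subset E_0\cup H$ be the Borel set on which $S_N\tau$ has no finite limit. Changing $f$ on a null set, we may assume that $f=\lim S_N\tau$ outside $E$ and $f=0$ on $E$. Suppose that $\theta:=\tau-f\mu\ne0$.

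\emph{Step 1. A portion of $\supp\theta$ lies in a hyperplane.} The set $E$ has $\sigma$-finite measure $\HH^{d-1}$. Let $\x\notin H$ and $J\neq\emptyset$. The plane $\{[\x,\y]_J\colon\y\in\G^d\}$ contains $\x$, so it lies in none of the given hyperplanes and meets $H$ in a null set. By Fubini's theorem it also meets the Borel set $E\setminus H\subset E_0$ in a null set. Thus every point outside $H$ is regular for $E$. The assertion follows from Theorem \ref{regular} and Baire's theorem.

\emph{Step 2. Elimination of variables.} Call $L\subset1:d$ \emph{admissible} if there are a clopen set $U\subset\G^d$ and an affine function $\zeta$ on $\G^L$ such that
\begin{equation}\label{adm}
\lambda:=\pi_L(\chi_U\theta)\ne0,\qquad \pi_L\bigl(W_N(z)\chi_U\theta\bigr)=W_N(\zeta)\lambda\quad\text{for all }N .
\end{equation}
The set $1:d$ is admissible, with $U=\G^d$ and $\zeta=z$. If a cube $\Delta\subset\G^L$ meets $\supp\lambda$, we may replace $U$ by $U\cap(\Delta\times\G^{\overline L})$ and $\lambda$ by $\chi_\Delta\lambda$. We call this restricting to $\Delta$. There are two situations in which an index can be removed from $L$.

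(a) Suppose that $\zeta$ does not depend on some $x^j$, $j\in L$. Restrict to a cube with $\lambda(\Delta)\ne0$ and project along $x^j$. The projection has nonzero total mass, and the identity in \eqref{adm} is preserved. So $L\setminus\{j\}$ is admissible.

(b) Suppose that a portion $\Delta\cap\supp\lambda$ lies in a hyperplane. Restrict to $\Delta$ and write the hyperplane as a graph $x^j=\psi$, as in Section \ref{planes}. Substituting $\psi$ for $x^j$ in $\zeta$ does not change $\zeta$ on $\supp\lambda$, and hence does not change $W_N(\zeta)\lambda$. Now project along $x^j$. The projection is nonzero, since in each column of cubes of a given rank only one cube meets the graph. Again $L\setminus\{j\}$ is admissible.

Fix an admissible $L$ of least cardinality, together with $U$, $\zeta$ and $\lambda$. By Step 1 and (b), $L\ne1:d$. By (a), all coefficients $\alpha_j$, $j\in L$, of $\zeta$ are nonzero. By (b), every hyperplane of $\G^L$ is nowhere dense in $\supp\lambda$.

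\emph{Step 3. The contradiction.} Choose $b\ge1$ greater than every $v(\alpha_j)$. Put $\varphi_N=\pi_L(W_N(z)\chi_Uf\mu)$. The total variation of $\varphi_N$ tends to zero. Indeed, since $L\ne1:d$, the measure $\varphi_N$ vanishes for large $N$ if $f$ is replaced by a Walsh polynomial, and such polynomials are dense in $L^1$. Let
\[
g_l=P_l\bigl(W_{N_l}(\zeta)\lambda\bigr),\qquad e_l=P_l\varphi_{N_l}.
\]
By \eqref{kernel}, $\|e_l\|_1\to0$. By Theorem \ref{regular}, $A_N\to0$ outside $H$. So Theorem \ref{cont} and \eqref{adm} show that $g_l+e_l\to0$ outside countably many hyperplanes of $\G^L$. If $L=\emptyset$, then $|g_l|=|\lambda|\ne0$, which is already a contradiction.

Let $L\ne\emptyset$. Then $g_l\to0$ in measure. The exceptional hyperplanes are nowhere dense in $\supp\lambda$, and the functions $g_l+e_l$ are continuous. Baire's theorem therefore gives a portion $\Delta_0\cap\supp\lambda$ and a constant $C_0$ such that $|g_l+e_l|\le C_0$ on this portion for all $l$. By Lemma \ref{maxpr}, for large $l$,
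\[
|g_l(\x)|\le C\bigl(C_0+e_l^*(\x)\bigr)\quad\text{on }\Delta_0,\qquad e_l^*(\x):=\max_{\Delta^{(l)}(\x)}|e_l| .
\]
Since $e_l$ is constant on cubes of rank $l+b$, we have $\|e_l^*\|_1\le2^{b|L|}\|e_l\|_1\to0$. Thus the $g_l$ are uniformly integrable on $\Delta_0$, and $g_l\to0$ in $L^1(\Delta_0)$.

Put $k_j=l+b-1-v(\alpha_j)$, so that $l\le k_j<l+b$. The character $x\mapsto W_{N_l}(\alpha_jx)$ equals $1$ on $t^{k_j+1}\G$ and $-1$ at $t^{k_j}$. It is therefore a Walsh function with index in $[2^{k_j},2^{k_j+1})$. Consequently, for a cube $\Delta\subset\Delta_0$ of rank at most $l$, the polynomial $\chi_\Delta W_{N_l}(\zeta)$ is fixed by $P_l$. Hence
\[
\lambda(\Delta)=\int\chi_\Delta W_{N_l}(\zeta)\,d\bigl(W_{N_l}(\zeta)\lambda\bigr)=\int_\Delta W_{N_l}(\zeta)\,g_l\,d\mu\to0 .
\]
So $\lambda$ vanishes on all subcubes of $\Delta_0$, although $\Delta_0$ meets its support. This contradiction shows that $\tau=f\mu$.
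\end{proof}

Taking $E_0=\emptyset$ removes both finiteness and disjointness from Theorem A.

\begin{cor}
Every countable union of dyadic planes is a $U$-set. In particular, the cross $(\{a\}\times\G)\cup(\G\times\{a'\})$ is a $U$-set in $\G^2$.
\end{cor}

\begin{cor}\label{length}
For every $d\ge2$, each set of $\sigma$-finite measure $\HH^1$ in $\G^d$ is a $U$-set. For $d=2$ the condition on lines in Theorem \ref{main} can be omitted.
\end{cor}

\begin{proof}
We may assume that the set is Borel. On an axis-parallel line $\HH^1$ is the Haar measure, and two such lines share at most one point. So only countably many of them meet the set in positive measure. Each of these lies in a hyperplane $x^j=\beta$. Include these hyperplanes in $H$ and take the rest of the set as $E_0$.
\end{proof}

The theorem also applies to the Walsh system on the unit cube, where even the case of the empty set is listed as open in \cite{K,KP}.

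\begin{cor}
Let $E\subset[0,1)^d$ either have $\sigma$-finite length, or have $\sigma$-finite Euclidean $(d-1)$-dimensional Hausdorff measure and meet each axis-parallel line in a null set. Then $E$ is a $U$-set for Walsh series on $[0,1)^d$ converging over cubes.
\end{cor}

\begin{proof}
Embed $[0,1)$ in $\G$ by binary expansions, using terminating expansions for dyadic rationals. The image omits a countable set. So the complement of the image of $[0,1)^d$ is a countable union of hyperplanes, which we include in $H$. A Euclidean set of small diameter $r>0$ is covered by $2^d$ half-open dyadic cubes of side at most $2r$. Hence the image of $E$ satisfies the corresponding hypothesis in $\G^d$. Apply Theorem \ref{main}, using the proof of Corollary \ref{length} in the first case.
\end{proof}

The decomposition \eqref{faces} also removes both restrictions on $(N_i)$ from Theorem B(ii).

\begin{theorem}\label{diag}
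If $B$ is a closed subgroup of $\G$ of measure zero, then $z^{-1}(B)$ is a $U$-set. In particular, this holds for $B=\{x\colon W_{N_i}(x)=1\text{ for all }i\}$ with any increasing sequence $(N_i)$.
\end{theorem}

\begin{proof}
Suppose that $\tau\ne0$ and $S_N\tau\to0$ outside $z^{-1}(B)$. Lemma \ref{cover} with $X=\emptyset$ gives $\supp\tau\subset z^{-1}(B)$. Pass to $\tau_\Delta$ for a cube with $\tau(\Delta)\ne0$. By \eqref{local}, we may then assume that $c_{\mathbf0}\neq0$ and that $B$ is a coset of a closed null subgroup.

The indices $N$ for which $W_N$ is constant on $B$ form an infinite group $\Gamma$ under digitwise addition. For $N\in\Gamma$ we have $|c_{(N,\dots,N)}|=|c_{\mathbf0}|$. By Baire's theorem there is a cube outside $z^{-1}(B)$, of rank $s$ say, on which $|A_N|\le|c_{\mathbf0}|/2$ for all large $N$. If $2^s$ divides $N$, then $W_ND_N$ has mean zero on every interval of rank $s$. By \eqref{faces}, the mean of $A_N$ over the cube is then $A_{N,\emptyset}=c_{(N,\dots,N)}$. The multiples of $2^s$ form a subgroup of finite index in $\Gamma$, so $\Gamma$ contains arbitrarily large ones. This is a contradiction.
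\end{proof}

\subsection{Sharpness and counterexamples}\label{examples}

The one-dimensional case of the next construction gives Skvortsov's theorem on $M$-sets of zero $h$-measure \cite{S77}. Part (a) follows from that case. Part (b) uses several variables that take turns.

\begin{theorem}\label{gauge}
Let $h$ be a gauge.

\emph{(a)} If $\liminf_{r\to0}h(r)/r^{d-1}=0$, there is a compact $M$-set $E\subset\G^d$ with $\HH^h(E)=0$ which meets every axis-parallel line in a null set.

\emph{(b)} If $\liminf_{r\to0}h(r)/r^{\lfloor d/2\rfloor}=0$, there is a compact $M$-set $E\subset\G^d$ with $\HH^h(E)=0$.
\end{theorem}

\begin{proof}
Since $h$ is monotone, the lower limits remain zero along $r=2^{-k}$. In the construction we allow $d=1$. Let $\rho=\lfloor d/2\rfloor$, and let $\omega_k>0$ satisfy $\liminf\omega_k=0$. List the subsets of $1:d$ of cardinality $d-\rho$ as $I_1,I_2,\dots$, each occurring infinitely often. We modify nonnegative Walsh polynomials $p_1,\dots,p_d$ of integral $1$, starting from $p_j=1$.

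At the beginning of stage $i$ put $C_i=\prod_j\|p_j\|_\infty$ and $\varepsilon_i=1/(iC_i)$. Choose $a_i$ larger than all ranks used so far, with $2^{-a_i}C_i\le\varepsilon_i$, and set $k=a_i$. Run through the cubes $\prod_{j\in I_i}\Delta_j$ of rank $a_i$ in $\G^{I_i}$. For each cube perform the following step. Choose $k'>k$ with $2^{(k+a_i)d}\omega_{k'}\le1/i$. For every $j\in I_i$, multiply $p_j$ on $\Delta_j$ by
\[
\prod_{k\le m<k'}(1+W_{2^m}).
\]
Then replace $k$ by $k'$.

Before a step, $p_j$ is constant on intervals of rank $k$, and the step preserves its integrals over them. The step only adds coefficients with indices in $[2^k,2^{k'})$, and their moduli are at most $\int_{\Delta_j}p_j\,d\mu\le\varepsilon_i$. Thus $p_j\mu$ converges weakly to a probability measure $\nu_j$. It is supported on the intersection $F_j$ of the decreasing clopen sets $\{p_j>0\}$. Each stage with $j\in I_i$ at least halves the measure of $\{p_j>0\}$, so $\mu(F_j)=0$.

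After a step, the part of $\prod_{j\in I_i}\{p_j>0\}$ inside the chosen cube is covered by at most $2^{kd}$ cubes of rank $k'$. There are at most $2^{a_id}$ steps in the stage. So $\prod_{j\in I_i}F_j$ has a cover by cubes of rank greater than $a_i$ with
\begin{equation}\label{small}
\sum_\Delta\omega_{\operatorname{rank}\Delta}\le1/i .
\end{equation}

We claim that the series of $\nu_1\otimes\dots\otimes\nu_d$ converges to zero outside the compact set
\[
E=\bigcup_{|I|=d-\rho}\Bigl(\prod_{j\in I}F_j\Bigr)\times\G^{\overline I}.
\]
Its cubic sums are $\prod_jS_N\nu_j(x^j)$. For $\x\notin E$, the set $J=\{j\colon x^j\notin F_j\}$ has at least $\rho+1\ge d-\rho$ elements. Choose $s$ so that $\Delta^{(s)}(x^j)\cap F_j=\emptyset$ for all $j\in J$. Let $2^{a_i}\le N<2^{a_{i+1}}$ with $a_i\ge s$. For $j\notin I_i$, the sum $S_N\nu_j=S_{2^{a_i}}\nu_j$ is the polynomial $p_j$ from the beginning of stage $i$. If $J\not\subset I_i$, one of these factors vanishes by \eqref{tail}. Otherwise $J=I_i$, and \eqref{tail} bounds the product by $(2^s\varepsilon_i)^{|J|}C_i\le2^{sd}/i$. This proves the claim.

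For (b), take $\omega_k=2^{k\rho}h(2^{-k})$. The product of $\G^{\overline I}$ with a cube of rank $k$ in $\G^I$ consists of $2^{k\rho}$ cubes of rank $k$. So \eqref{small} gives $\HH^h(E)=0$.

For (a), carry out the construction in one variable, with $\omega_k=2^{k(d-1)}h(2^{-k})$, and put $E=z^{-1}(F_1)$. The nonzero series $\sum_n\widehat\nu_1(n)W_n(z(\x))$ has cubic sums $S_N\nu_1(z(\x))$, which tend to zero outside $E$. The preimage under $z$ of an interval of rank $k$ consists of $2^{k(d-1)}$ cubes of rank $k$, so $\HH^h(E)=0$. Each axis-parallel section of $E$ is a translate of the null set $F_1$.
\end{proof}

For $d\ge3$, part (b) applies to $h(r)=r^{d-1}$. Hence the condition on lines in Theorem \ref{main} cannot be omitted, even for compact sets with $\HH^{d-1}(E_0)=0$. Since $\lfloor d/2\rfloor=1$ for $d=2,3$, part (b) and Corollary \ref{length} also give an exact criterion.

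\begin{cor}
Let $d=2$ or $d=3$, and let $h$ be a gauge. If $\liminf_{r\to0}h(r)/r>0$, every set of $\sigma$-finite measure $\HH^h$ is a $U$-set. Otherwise there is a compact $M$-set with $\HH^h=0$.
\end{cor}

In high dimensions there are much smaller $M$-sets.

\begin{theorem}\label{sqrt}
For every $d\ge2$, some finite union of closed subgroups of $\G^d$ is an $M$-set of Hausdorff dimension less than $2\sqrt{d+1}-1$.
\end{theorem}

\begin{proof}
Let $2\le q\le d$ and $R=\mathbb F_2[[t^q]]$. Then $\G$ is a free $R$-module with basis $1,t,\dots,t^{q-1}$. For $j\in1:d$ put
\[
\alpha_j=\sum_{i=0}^{q-1}(t^{qj})^it^i,\qquad F_j=\alpha_jR .
\]
The coordinates of any $q$ of the $\alpha_j$ form a Vandermonde matrix with nonzero determinant $\delta\in R$. The sum of the corresponding $F_j$ contains $\delta\G$, and so is an open subgroup. Let $\nu_j$ be the Haar probability measure of $F_j$. Then $\widehat\nu_j(n)=0$ unless $W_n=1$ on $F_j$.

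Suppose that $x^j\notin F_j$ for all $j$ in a set $J$ of cardinality $q$. Choose a multiple $s$ of $q$ with $\Delta^{(s)}(x^j)\cap F_j=\emptyset$ for $j\in J$. All the functions $W_n$ in \eqref{tail} agree with $W_N$ on $t^s\G$. So, for $j\in J$, the inequality $S_N\nu_j(x^j)\ne0$ implies that $W_N=1$ on $t^sF_j\subset F_j$. If this holds for all $j\in J$, then $W_N=1$ on a fixed open subgroup. That happens for only finitely many $N$.

Thus the series of $\nu_1\otimes\dots\otimes\nu_d$ converges to zero outside the union of the subgroups $(\prod_{j\in I}F_j)\times\G^{\overline I}$ with $|I|=d-q+1$. Each $F_j$ meets at most $2^{\lceil k/q\rceil}$ intervals of rank $k$. The dimension of the union is therefore at most
\[
q-1+\frac{d-q+1}{q}=q+\frac{d+1}q-2 .
\]
Take $q=\lceil\sqrt{d+1}\,\rceil$.
\end{proof}

\begin{remark}\label{union}
Take $q=2$, $F_1=R$ and $F_2=tR$, so that $F_1\oplus F_2=\G$. The same argument, applied to $\nu_1\otimes\nu_2\otimes\mu$, shows that $\{x^1\in R\}\cup\{x^2\in tR\}$ is an $M$-set in $\G^d$. Both sets are closed $U$-sets by Theorem B(i). So the analogue of Bary's union theorem fails for convergence over cubes. The disjointness hypothesis in Theorem 8 of \cite{K}, superfluous for planes, cannot be dropped for Dirichlet sets.
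\end{remark}

Even a single Dirichlet set can be an $M$-set. The proof uses a series with a subsequence of partial sums tending to zero everywhere. Such Walsh series go back to \cite{S75}, and we use the product scheme of \cite{KO}.

\begin{theorem}\label{subgroup}
There is an increasing sequence $(\gamma_i)$ such that, with $B=\{x\in\G\colon W_{\gamma_i}(x)=1\text{ for all }i\}$, the closed null subgroup $B\times\G^{d-1}$ is an $M$-set for every $d\ge2$.
\end{theorem}

\begin{proof}
Put $k_1=0$ and $\Pi_1=1$. Given $k_i$ and $\Pi_i$, take $p_i$ and $n_i$ from Lemma \ref{poly} with $\varepsilon=1/(i\|\Pi_i\|_\infty)$. Choose $m_i$ so that $n_i$ and the spectrum of $p_i$ lie below $2^{m_i}$. With $y^{(i)}=\sum_{k\ge0}y_{k+k_i}t^k$, set
\[
\Pi_{i+1}(y)=\Pi_i(y)\,p_i(y^{(i)}),\qquad k_{i+1}=k_i+m_i,\qquad\gamma_i=2^{k_i}n_i .
\]
Since $\widehat p_i(0)=1$, there is a quasimeasure $\lambda$ with $S_{2^{k_i}}\lambda=\Pi_i$ for all $i$. Since $\widehat p_i(n_i)=0$,
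\[
S_N\lambda(y)=\Pi_i(y)\,S_{n_i}p_i(y^{(i)})\qquad\text{for }N\in\Lambda_i:=[\gamma_i,\gamma_i+2^{k_i}).
\]
If $p_j(y^{(j)})=0$ for some $j$, this vanishes for $i>j$. Otherwise its modulus is at most $1/i$. Thus $S_N\lambda(y)\to0$ for every $y$ as $N\to\infty$ within $\bigcup\Lambda_i$.

Let $\nu$ be the Haar probability measure of $B$. Its coefficients equal $1$ at the sums of distinct $\gamma_i$ and vanish elsewhere. Each nonzero sum of this kind lies in some $\Lambda_i$. Fix $x\notin B$ and $s$ with $\Delta^{(s)}(x)\cap B=\emptyset$. For large $i$ the endpoints of $\Lambda_i$ are multiples of $2^s$. So \eqref{tail} gives $|S_N\nu(x)|\le2^s$ for all $N$, and $S_N\nu(x)=0$ for all large $N\notin\bigcup\Lambda_i$.

The cubic sums of the nonzero quasimeasure $\nu\otimes\lambda\otimes\mu$ are $S_N\nu(x^1)\,S_N\lambda(x^2)$. They therefore tend to zero whenever $x^1\notin B$.
\end{proof}

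\begin{remark}\label{open}
Two questions are not settled here. First, let $\delta_d$ be the infimum of the Hausdorff dimensions of $M$-sets in $\G^d$. We have proved
\[
1\le\delta_d\le\min\bigl\{\lfloor d/2\rfloor,\ 2\sqrt{d+1}-1\bigr\}.
\]
This gives $\delta_2=\delta_3=1$ but does not determine $\delta_d$ for $d\ge4$. Second, for $d\ge3$ our results do not cover a general Euclidean hyperplane in $[0,1)^d$ that is parallel to a coordinate axis without being parallel to a coordinate hyperplane.
\end{remark}

\end{document}
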